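# The Akbulut cork twist acts nontrivially on $HF^+$: a parity proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbulut and Durusoy proved that the boundary involution of the Akbulut cork acts nontrivially on Heegaard Floer homology. We give a short proof over $\mathbb Z$. The sum of the cobordism maps of a 4-manifold over all spin$^c$ structures is even if the manifold contains a $(-1)$-sphere. One use of the surgery exact sequence shows that it is not even for the $(-1)$-trace of the positive knot $5_2$. The cork twist turns this trace into a manifold containing a $(-1)$-sphere, and the theorem follows.

## 1. Introduction

### The cork

Let $\sigma_1,\sigma_2$ be the standard generators of the 3-strand braid group. Let $H$ be a clasp in positions 1 and 2: a cap joins the two lower endpoints, a cup joins the two upper endpoints, and the two arcs are hooked together with two crossings. Let $P$ be the closure of the 3-strand tangle $H\sigma_2$, with the clasp chosen so that all three crossings of $P$ are positive. Let $A$ be the axis of the closure. Thus $P$ is the Mazur pattern in the complement of $A$.

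The *Akbulut cork* $W$ is the contractible 4-manifold obtained by putting a dot on $A$ and framing $0$ on $P$ [A1]. The link $A\cup P$ can be drawn so that a rotation through $\pi$ exchanges its components. This rotation induces the *cork twist* $f\colon\partial W\to\partial W$. It is an orientation-preserving involution which exchanges the framed meridians $\alpha$ of $A$ and $\beta$ of $P$.

As in [AK], we work with $\Sigma=-\partial W$. Coefficients are in $\mathbb Z$, and $f_*$ is defined up to an overall sign.

**Theorem.**

**(a)** *The map $f_*\colon HF^+(\Sigma)\to HF^+(\Sigma)$ is an involution different from $\pm\mathrm{id}$. In fact, there are a class $x\in HF^+_0(\Sigma)$ and a homomorphism $p_W\colon HF^+(\Sigma)\to\mathbb Z/2$ with*
$$p_W(x)=1,\qquad p_W(f_*x)=0 .$$

**(b)** *The group $HF^+_0(\Sigma)$ has a direct summand $\mathbb Z^2$ with a basis whose two elements are exchanged by $f_*$.*

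**(c)** *The involution $f_*$ also differs from $\pm\mathrm{id}$ on $HF^+(-\Sigma)$.*

Part (a) contains the main theorem of Akbulut and Durusoy [AD, Theorem 2]. Parts (b) and (c) are formal consequences of its proof. Part (b) recovers their statement that $f_*$ permutes two generators of degree zero. Part (c) shows that the orientation convention does not matter.

### Previous proofs

* **Akbulut and Durusoy [AD]** compute $HF^+(\Sigma)$ and the map induced by $W$, using the plumbing algorithm and four surgery sequences. They then use the decomposition of a blown-up homotopy $K3$ surface from [A1] and the nonvanishing of its mixed invariant.
* **Akbulut and Karakurt [AK]** avoid computing $HF^+(\Sigma)$ and treat a class of Stein corks. Their proof uses the contact invariant, Lefschetz fibrations on Stein domains, concave symplectic fillings, the nonvanishing theorem for closed Lefschetz fibrations, and the adjunction inequality.
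* **Lin, Ruberman and Saveliev [LRS]** determine the action on monopole Floer homology. They also rely on the effect of the twist on a closed 4-manifold.
* **Dai, Hedden and Mallick [DHM]** use neither closed 4-manifolds nor contact geometry. They work over $\mathbb F_2$ with the local equivalence formalism of involutive Floer homology, and prove a monotonicity theorem for equivariant cobordisms.

The last two papers also show that $f$ extends over no homology ball, which we do not reprove.

### What is new

The contribution of this note is the proof. It uses no closed 4-manifold invariants, no contact or symplectic geometry, no involutive or equivariant Floer theory, and no knot Floer homology. It does not compute $HF^+(\Sigma)$. Its inputs are the basic formal properties of cobordism maps and the Floer homology of two manifolds: $S^3$ and zero-surgery on the trefoil.

The two 4-manifolds that we compare are Akbulut's exotic pair [A2]. Telling them apart by a $(-1)$-sphere is an established idea, carried out with Stein structures in [AM] and [A3]. Ren and Willis [RW] distinguish the same pair using Khovanov homology. The cancellation in Lemma 1 is the familiar reason why consecutive maps in the surgery sequence compose to zero. Exact sequences are used to prove nonvanishing of cobordism maps for other exotic manifolds in [LLP]. Our observation is that a single mod 2 homomorphism separates Akbulut's pair, and that its nonvanishing reduces to a grading argument for the trefoil.

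## 2. Standard facts

Let $\theta$ generate $HF^+_0(S^3)\cong\mathbb Z$. A spin$^c$ cobordism $(V,\mathfrak s)$ from $Y_1$ to $Y_2$ induces a $U$-equivariant map
$$F_{V,\mathfrak s}\colon HF^+(Y_1)\to HF^+(Y_2).$$
This map is defined up to sign and is natural under diffeomorphisms. For each class $z$, only finitely many of the $F_{V,\mathfrak s}(z)$ are nonzero. If $\mathfrak s$ is torsion on both ends, the map has degree $(c_1(\mathfrak s)^2-2\chi(V)-3\sigma(V))/4$. These facts, and (F1) and (F2) below, are in [OS2, §§1 and 3].

**(F1) Composition.** If $V=V_1\cup V_2$, then
$$F_{V_2,\mathfrak s_2}\circ F_{V_1,\mathfrak s_1}=\sum\pm F_{V,\mathfrak s},$$
where the sum is over all $\mathfrak s$ restricting to $\mathfrak s_1$ and $\mathfrak s_2$.

**(F2) Blow-up.** The spin$^c$ structures on $V\#\overline{\mathbb{CP}}{}^2$ are the pairs $(\mathfrak s,k)$, where $\mathfrak s\in\mathrm{Spin}^c(V)$ and the odd integer $k$ is the value of $c_1$ on the exceptional sphere. One has
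$$F_{V\#\overline{\mathbb{CP}}{}^2,(\mathfrak s,k)}=\pm\,U^{(k^2-1)/8}\,F_{V,\mathfrak s}.$$

**(F3) Surgery sequence** ([OS1, §9], [OS3, §3]). For a knot $J\subset S^3$, the sequence
$$HF^+(S^3_1(J))\longrightarrow HF^+(S^3)\longrightarrow HF^+(S^3_0(J))$$
is exact. Each arrow is a signed sum, over all spin$^c$ structures, of the maps of the corresponding 2-handle cobordism.

We write $V_J$ for the second of these cobordisms, from $S^3$ to $S^3_0(J)$. The first is the punctured $(-1)$-trace of the mirror $\bar J$, turned upside down so that it runs from $-S^3_{-1}(\bar J)=S^3_1(J)$ to $S^3$. Here the *$(-1)$-trace* of a knot is $B^4$ with a $(-1)$-framed 2-handle attached along that knot.

**(F4) The trefoil** ([OS3, §8.1]). For the left-handed trefoil $T$, the group $HF^+(S^3_0(T))$ is supported in the torsion spin$^c$ structure. It consists of two towers with lowest degrees $1/2$ and $3/2$. (Dually, the lowest degrees for the right-handed trefoil are $-1/2$ and $-3/2$.) In particular, $HF^+_{-1/2}(S^3_0(T))=0$.

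For naturality, see also [JTZ] and [Z] over $\mathbb F_2$, and [G] and [AbM] over $\mathbb Z$. We put the basepoint of $\Sigma$ on the axis of $f$. The cobordisms that we identify by diffeomorphisms are simply connected, so the choice of a path between basepoints is immaterial. Section 3 is also valid word for word over $\mathbb F_2$.

## 3. Proof of (a)

Let $X$ be a compact, oriented, simply connected smooth 4-manifold with connected boundary. Remove a ball, and regard the result $X^\circ$ as a cobordism from $-\partial X$ to $S^3$. Define $p_X\colon HF^+(-\partial X)\to\mathbb Z/2$ by
$$p_X(z)=\Big(\text{coefficient of $\theta$ in }\sum_{\mathfrak s}F_{X^\circ,\mathfrak s}(z)\Big)\bmod 2 .$$
This homomorphism does not depend on the signs of the summands.

**Lemma 1.** *If $X$ contains a smoothly embedded sphere of square $-1$, then $p_X=0$.*

*Proof.* In this case $X^\circ$ is a blow-up. By (F2), the terms indexed by $(\mathfrak s,k)$ and $(\mathfrak s,-k)$ agree up to sign. Since $k$ is odd, these indices are distinct. So the terms cancel in pairs mod 2. ∎

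Let $K_n$ be the twist knot obtained by closing the 2-strand tangle $H\sigma_1^{-2n}$. The two strands in its twist region are oppositely oriented, so for $n>0$ all its crossings are positive. The knot $K_1$ is the right-handed trefoil, and $K_2$ is the positive knot $5_2$.

**Lemma 2.** *If $X$ is the $(-1)$-trace of $K_2$, then $p_X\neq0$.*

*Proof.* Put $T=\bar K_1$ and $J=\bar K_2$.

Every map $F_{V_T,\mathfrak s}$ kills $\theta$. Indeed, by (F4) we need only consider the torsion spin$^c$ structure. There the map has degree $-1/2$, and $HF^+_{-1/2}(S^3_0(T))=0$.

Let $c$ be a small circle around the two strands of the twist region of $T$, so that $\mathrm{lk}(c,T)=0$. Let $D$ be the cobordism starting at $S^3_0(T)$ given by a $(-1)$-framed 2-handle along $c$. Blowing down $c$ adds a right-handed full twist. This turns $T$ into $J$ and leaves the framing equal to $0$. Hence
$$V_T\cup D\;\cong\;V_J\#\overline{\mathbb{CP}}{}^2 .$$
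Since $c$ is null-homologous in $S^3_0(T)$, a spin$^c$ structure on this union is determined by its restrictions to $V_T$ and $D$. So (F2) with $k=1$, followed by (F1), gives for each $\mathfrak s\in\mathrm{Spin}^c(V_J)$
$$F_{V_J,\mathfrak s}(\theta)=\pm F_{D,\mathfrak s''}\big(F_{V_T,\mathfrak s'}(\theta)\big)=0,$$
where $\mathfrak s'$ and $\mathfrak s''$ are the restrictions of $(\mathfrak s,1)$.

Thus the second arrow in (F3) kills $\theta$. By exactness, $\theta=\sum_{\mathfrak s}\pm F_{X^\circ,\mathfrak s}(z)$ for some $z$. Then $p_X(z)=1$. ∎

*Proof of (a).* Let $C$ be the cobordism obtained by attaching a $(-1)$-framed 2-handle to $\partial W\times[0,1]$ along $\alpha\times\{1\}$. Put
$$X=W\cup_{\mathrm{id}}C,\qquad X'=W\cup_f C .$$

In $X'$ the new handle is attached along $f(\alpha)=\beta$, which bounds the cocore of the 2-handle of $W$. This cocore and the core of the new handle form a sphere of square $-1$. By Lemma 1, $p_{X'}=0$.

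In $X$ the new handle cancels the 1-handle. The cancellation puts a left-handed full twist in the three strands of $P$ and changes the framing to $0-\mathrm{lk}(A,P)^2=-1$. The left-handed full twist is the braid $\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{-2}$, so the new attaching circle is the closure of
$$H\sigma_2\cdot\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{-2}=H\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{-2}.$$
A Markov destabilization removes the single $\sigma_2^{-1}$ and leaves the closure of $H\sigma_1^{-4}$, which is $K_2$. (This identification is well known; compare [A2] and [PW, §1].) So $X$ is the $(-1)$-trace of $K_2$. By Lemma 2, there is a class $z$ with $p_X(z)=1$.

Turn $C$ upside down, so that it runs from $-\partial X$ to $\Sigma$, and put
$$x=\sum_{\mathfrak s}F_{C,\mathfrak s}(z)\in HF^+(\Sigma).$$
By (F1),
$$p_W(x)=p_X(z)=1,\qquad p_W(f_*x)=p_{X'}(z)=0 .$$
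Hence $f_*x\ne\pm x$. The contractible manifold $W$ has a single spin$^c$ structure, and its map has degree zero. Since $f_*$ also preserves degree, we may replace $x$ by its component of degree zero.

Finally, $f^2=\mathrm{id}$ gives $f_*^2=\pm\mathrm{id}$. The sign is $+$, because $f_*$ acts by $\pm1$ on $HF^+_{2m}(\Sigma)\cong\mathbb Z$ for large $m$. ∎

## 4. The formal consequences (b) and (c)

*Proof of (b).* Define $\varphi\colon HF_0^+(\Sigma)\to\mathbb Z$ by $F_{W^\circ}(y)=\varphi(y)\theta$. The homomorphisms $\varphi+\varphi f_*$ and $\varphi-\varphi f_*$ agree mod 2. By (a) both are odd on $x$, so their images have odd index in $\mathbb Z$. Dividing each by its index gives surjections $a,b\colon HF_0^+(\Sigma)\to\mathbb Z$ with
$$af_*=a,\qquad bf_*=-b,\qquad a\equiv b \pmod 2 .$$
Choose $u,v$ with $a(u)=b(v)=1$, and write $b(u)=2k+1$. Then $y=u-k(v-f_*v)$ satisfies $a(y)=b(y)=1$. The homomorphism
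$$\Big(\frac{a+b}2,\ \frac{a-b}2\Big)\colon HF_0^+(\Sigma)\to\mathbb Z^2$$
sends $y$ to $(1,0)$ and $f_*y$ to $(0,1)$. So $y$ and $f_*y$ form a basis of a direct summand. ∎

*Proof of (c).* The map $f_*$ on $HF^+(-\Sigma)$ is an involution for the same reason as in (a). Now tensor all groups with $\mathbb Q$. By (b), both $1$ and $-1$ are eigenvalues of $f_*$ on $HF^+_0(\Sigma)$. This space is naturally dual to $HF^-_{-2}(-\Sigma)$ [OS2, §3 and Proposition 7.11], so both eigenvalues occur there too.

Suppose that $f_*=\varepsilon\cdot\mathrm{id}$ on $HF^+(-\Sigma)$, with $\varepsilon=\pm1$. The same then holds on $HF^\infty(-\Sigma)\cong\mathbb Q[U,U^{-1}]$, which agrees with $HF^+(-\Sigma)$ in high degrees. The exact sequence
$$HF^+(-\Sigma)\to HF^-(-\Sigma)\to HF^\infty(-\Sigma)$$
splits into eigenspaces of the involution $f_*$. So $-\varepsilon$ is not an eigenvalue on the middle term, a contradiction. ∎

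**Remarks.**

1. In [AD], one of the two exchanged generators is described as the bottom generator of the tower. This cannot be taken literally, since the tower is the submodule $\bigcap_n\operatorname{im}U^n$, which every $U$-equivariant automorphism preserves. Part (b) is the form of the statement that holds.
2. If $f$ extended to a diffeomorphism of $W$, then $p_W\circ f_*=p_W$. So Section 3 also reproves Akbulut's theorem [A1] that $f$ does not extend, a fact we did not use.

## References

[A1] S. Akbulut, *A fake compact contractible 4-manifold*, J. Differential Geom. 33 (1991), 335–356.

[A2] S. Akbulut, *An exotic 4-manifold*, J. Differential Geom. 33 (1991), 357–361.

[A3] S. Akbulut, *Exotic structures on smooth 4-manifolds*, arXiv:0807.4248.

[AbM] M. Abouzaid and C. Manolescu, *Canonical orientations in Heegaard Floer theory*, arXiv:2510.20062.

[AD] S. Akbulut and S. Durusoy, *An involution acting nontrivially on Heegaard-Floer homology*, in Geometry and Topology of Manifolds, Fields Inst. Commun. 47, Amer. Math. Soc., 2005, 1–9; arXiv:math/0403102.

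[AK] S. Akbulut and Ç. Karakurt, *Action of the cork twist on Floer homology*, Proceedings of the Gökova Geometry-Topology Conference 2011, Int. Press, 2012, 42–52; arXiv:1104.2247.

[AM] S. Akbulut and R. Matveyev, *Exotic structures and adjunction inequality*, Turkish J. Math. 21 (1997), 47–53.

[DHM] I. Dai, M. Hedden and A. Mallick, *Corks, involutions, and Heegaard Floer homology*, J. Eur. Math. Soc. 25 (2023); arXiv:2002.02326.

[G] M. Gartner, *Projective naturality in Heegaard Floer homology*, arXiv:1908.06237.

[JTZ] A. Juhász, D. Thurston and I. Zemke, *Naturality and mapping class groups in Heegaard Floer homology*, Mem. Amer. Math. Soc. 273 (2021); arXiv:1210.4996.

[LLP] A. S. Levine, T. Lidman and L. Piccirillo, *New constructions and invariants of closed exotic 4-manifolds*, arXiv:2307.08130.

[LRS] J. Lin, D. Ruberman and N. Saveliev, *On the Frøyshov invariant and monopole Lefschetz number*, J. Differential Geom. 123 (2023).

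[OS1] P. Ozsváth and Z. Szabó, *Holomorphic disks and three-manifold invariants: properties and applications*, Ann. of Math. 159 (2004), 1159–1245.

[OS2] P. Ozsváth and Z. Szabó, *Holomorphic triangles and invariants for smooth four-manifolds*, Adv. Math. 202 (2006), 326–400.

[OS3] P. Ozsváth and Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003), 179–261.

[PW] I. Petkova and B. Wong, *Twisted Mazur pattern satellite knots and bordered Floer theory*, arXiv:2005.12795.

[RW] Q. Ren and M. Willis, *Khovanov homology and exotic 4-manifolds*, arXiv:2402.10452.

[Z] I. Zemke, *Graph cobordisms and Heegaard Floer homology*, arXiv:1512.01184.
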